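\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{notation}{Notation}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\overline{\dim}}
\newcommand{\ld}{\underline{\dim}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Attainable Assouad-like Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The upper and lower $\Phi$-dimensions form a family of Assouad-like dimensions indexed by a function $\Phi$. We find necessary and sufficient conditions for a map on the class of all dimension functions to give the upper $\Phi$-dimensions of a subset of $\R^d$. On the class of regular dimension functions we characterize the upper and lower dimensions jointly.

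We also prove that every bounded subset of $\R^d$ has the same generalized Assouad dimensions as a single homogeneous Moran set, answering a question of Banaji, Rutar and Troscheit. Finally, we give the sharp form of a theorem of Garc\'{\i}a, Hare and Mendivil on Cantor sets with a prescribed continuum of dimensions.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

The Assouad dimensions, $\dim_A E$ and $\dim_L E$, record the fastest and the slowest growth of the number of balls of radius $r$ needed to cover a piece of $E$ of radius $R$. Requiring $r$ to be much smaller than $R$ leads to the quasi-Assouad dimensions of \cite{CDW,LX} and to the spectra of Fraser and Yu \cite{FY}. For bounded $E\subseteq\R^d$,
\begin{equation*}
\dim_L E\le\dim_{qL}E\le\ld_B E\le\ud_B E\le\dim_{qA}E\le\dim_A E .
\end{equation*}
Following a suggestion in \cite{FY}, Garc\'{\i}a, Hare and Mendivil \cite{GHM} studied the dimensions $\ud_\Phi E$ and $\ld_\Phi E$ that come from the restriction $r\le R^{1+\Phi(R)}$. A set thus determines two maps, $\Phi\mapsto\ud_\Phi E$ and $\Phi\mapsto\ld_\Phi E$. The subject of this paper is which maps occur.

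The first result of this kind is \cite[Theorem 3.9]{GHM}. It concerns families $\{\Phi_p\}_{p\in(0,1)}$ with $\Phi_p/\Phi_q\to\infty$ for $p>q$. Under mild assumptions on the family, any continuous decreasing function of $p$ with values in a compact subinterval of $(0,1)$ equals $\ud_{\Phi_p}C$ for some central Cantor set $C$.

Several advances have been made since. Rutar \cite{Ru} classified Assouad spectra, which settles the problem for upper dimensions and constant $\Phi$. Orgov\'anyi and Rutar \cite{OR} gave a second proof by constructing sets with prescribed maximal covering numbers at all pairs of scales. We understand that lower spectra are classified in \cite{BCRW}, which we have not been able to consult, and we claim no priority for that special case. For general $\Phi$, the closest work is that of Banaji, Rutar and Troscheit \cite{BRT}. They proved that every value in $(\ud_B E,\dim_A E]$ is an upper $\Phi$-dimension of $E$. They also showed that a homogeneous Moran set can reproduce the dimensions of $E$ along countably many suitably ordered families of functions, and they asked whether one Moran set can do this for all of their dimension functions at once \cite[Section 1.3]{BRT}.

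\subsection{$\Phi$-dimensions}

Two classes of functions appear in the literature. The class $\cD$ of \cite{GHM} only requires $x^{1+\Phi(x)}$ to be monotone. In \cite{BRT}, both $\Phi(x)$ and $\Phi(x)|\log x|$ are monotone, and the latter is unbounded. We call the functions with these two monotonicity properties \textbf{regular}. They include the constants, the powers $|\log x|^{p-1}$ for $0<p<1$ and, near $0$, the function $\log|\log x|/|\log x|$. The question in \cite{BRT} is about the variant $\dim_A^\Phi$, in which $r=R^{1+\Phi(R)}$ exactly. Precise definitions are in Section \ref{sec:def}.

\subsection{Summary of the main results}

\subsubsection{Attainable dimensions}

\begin{enumerate}
\item A map $\cD\to[0,d]$ gives the upper $\Phi$-dimensions of a bounded subset of $\R^d$ if and only if it satisfies one scaling inequality and each of its levels is crossed at a threshold function. See Theorem \ref{thm:upper}.

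\smallskip

\item On the regular functions, the attainable pairs of lower and upper dimensions are characterized by monotonicity, three linear inequalities and the existence of thresholds. See Theorem \ref{thm:joint}. These conditions also show that the lower $\Phi$-dimensions of every bounded set fill the gap between $\dim_L$ and $\dim_{qL}$. See Corollary \ref{cor:interp}.
\end{enumerate}

We do not characterize the lower dimensions on all of $\cD$. For irregular $\Phi$ they need not even be invariant under dilations. See Example \ref{ex:dilation}.

\subsubsection{Cantor sets}

\begin{enumerate}
\item The question of Banaji, Rutar and Troscheit has a positive answer. Moreover, on the regular functions that tend to $0$, one Moran set reproduces the upper and the lower dimensions together. See Theorem \ref{thm:univ}. The corresponding statement for $\cD$ is false. See Example \ref{ex:notuniv}.

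\smallskip

\item For the families $\{\Phi_p\}$ of \cite[Theorem 3.9]{GHM}, we determine all possible joint values of the upper and lower $t\Phi_p$-dimensions, $t>0$. In particular, the continuity assumption and the restriction on the range in that theorem can be removed, and both dimensions can be prescribed at once. See Theorem \ref{thm:chain}.
\end{enumerate}

\section{Basic properties of the $\Phi$-dimensions}

\subsection{Definitions}\label{sec:def}

Throughout, $E$ is a non-empty bounded subset of $\R^d$, balls are closed, and $N_r(F)$ is the smallest size of a cover of $F$ by balls of radius $r$. Logarithms are to base $4$. The words increasing and decreasing are meant in the weak sense.

\begin{definition}
Let $\Phi:(0,1)\to[0,\infty)$. The \textbf{upper $\Phi$-dimension} $\ud_\Phi E$ is the infimum of the $\alpha$ for which there are $c_1,c_2>0$ such that
\begin{equation*}
N_r(B(x,R)\cap E)\le c_2(R/r)^\alpha\quad\text{whenever }x\in E,\ R<c_1,\ 0<r\le R^{1+\Phi(R)}.
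\end{equation*}
The \textbf{lower $\Phi$-dimension} $\ld_\Phi E$ is the supremum of the $\alpha$ for which the reverse inequality holds in the same sense.
\end{definition}

The function $\Phi=0$ gives $\dim_A$ and $\dim_L$. The limits as a constant $\Phi>0$ decreases to $0$ are $\dim_{qA}$ and $\dim_{qL}$.

\begin{notation}
We represent the scales $R=4^{-u}$, $r=4^{-v}$ by the interval $I=[u,v]$, where $1\le u<v$. The \textbf{depth} of $\Phi$ is $g(u)=g_\Phi(u)=u\Phi(4^{-u})$, and $I$ is \textbf{$\Phi$-admissible} if $|I|\ge g(u)$. A \textbf{$\Phi$-sequence} is a sequence of $\Phi$-admissible intervals with $u\to\infty$ and $|I|\to\infty$. We write $\limsup_\Phi$ and $\liminf_\Phi$ for the largest and smallest limits along $\Phi$-sequences.
\end{notation}

\begin{definition}
The class $\cD$ of \textbf{dimension functions} consists of the $\Phi$ for which $u+g(u)$ is increasing. The class $\cR\subseteq\cD$ of \textbf{regular} functions consists of those for which $g(u)$ is increasing and $g(u)/u$ is decreasing. We put
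\begin{equation*}
\cR_0=\{\Phi\in\cR: g(u)/u\to0\},\qquad \cW=\{\Phi\in\cR:g(u)\to\infty\}.
\end{equation*}
\end{definition}

Only the values of $g$ on $[1,\infty)$ matter. When we define $\Phi$ through these values, we take it to be constant on $[1/4,1)$. If $\Phi\in\cD$ and $g(u)/u$ is decreasing, then $g$ is Lipschitz on $[1,\infty)$, since its difference quotients lie in $[-1,g(1)]$.

Given intervals $I_k=[u_k,v_k]$ with $u_k\to\infty$, the rule $u+g(u)=\min\{v_k:u_k\ge u\}$ defines the dimension function \textbf{generated} by $\{I_k\}$. Its admissible intervals are those that contain some $I_k$.

For $\Theta,\Phi\in\cD$ we write $\Theta\preceq\Phi$ if $g_\Theta\le\max(g_\Phi,M)$ for some constant $M$. Equivalently, all sufficiently long $\Phi$-admissible intervals are $\Theta$-admissible.

\begin{definition}
Let $\cK\subseteq\cD$. A map $D:\cK\to[0,d]$ \textbf{has thresholds} if for each $s>\inf D$ there is $\Theta\in\cK$ such that $D(\Theta)\le s$, and $\Theta\preceq\Phi$ for every $\Phi\in\cK$ with $D(\Phi)<s$.
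\end{definition}

Let $\nu^+(u,v)$ and $\nu^-(u,v)$ be the supremum and infimum over $x\in E$ of $\log N_{4^{-v}}(B(x,4^{-u})\cap E)$. Since $0\le\nu^\pm(I)\le d|I|+O(1)$, the definitions say that
\begin{equation}\label{eq:nu}
\ud_\Phi E=\limsup\nolimits_\Phi\frac{\nu^+(I)}{|I|},\qquad \ld_\Phi E=\liminf\nolimits_\Phi\frac{\nu^-(I)}{|I|}.
\end{equation}

The class $\cW$ is the one used in \cite{BRT}, where the \textbf{generalized Assouad dimension}
\begin{equation*}
\dim_A^\Phi E=\limsup_{u\to\infty}\frac{\nu^+(u,u+g(u))}{g(u)}
\end{equation*}
is studied. We will need three facts from \cite[Sections 1.2 and 1.3]{BRT}, and only in the proof of Theorem \ref{thm:univ}. For $\Phi,\Psi\in\cW$:
\begin{enumerate}
\item[(F1)] if $\Phi/\Psi\to1$ at $0$, then $\dim_A^\Phi E=\dim_A^\Psi E$;
\item[(F2)] if $\Phi/\Psi\to0$ at $0$, then $\ud_\Psi E\le\dim_A^\Phi E$;
\item[(F3)] $\ud_\Phi E=\sup_{t>1}\dim_A^{t\Phi}E$.
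\end{enumerate}

\subsection{Formulas for the dimensions}

Up to normalization, $\nu^+$ is the two-scale branching function of \cite{OR}. We replace $\nu^\pm$ by functions that satisfy exact inequalities, using a tree of nets as in \cite{KRS}.

\begin{lemma}\label{lem:tree}
There are functions $\beta(u,v)$ and $\lambda(u,v)$, vanishing for $u=v$, and a constant $K$ such that for $1\le u\le v\le w$,
\begin{gather}
0\le\lambda(u,v)\le\beta(u,v)\le d(v-u)+K,\qquad \beta(v,w)\le\beta(u,w),\label{eq:b1}\\
\beta(u,w)-\beta(u,v)\ \text{ and }\ \lambda(u,w)-\lambda(u,v)\ \text{ lie in }\ [\lambda(v,w),\beta(v,w)].\label{eq:b2}
\end{gather}
Moreover, $\beta=\nu^++O(1)$, so $\ud_\Phi E=\limsup_\Phi\beta(I)/|I|$. If $g_\Phi$ is Lipschitz, then $\ld_\Phi E=\liminf_\Phi\lambda(I)/|I|$. Neither limit changes if the requirement $u\to\infty$ is dropped.
\end{lemma}

\begin{proof}
Let $X_n$ be a maximal $4^{-n}$-separated subset of $E$. Give each point of $X_{n+1}$ a nearest point of $X_n$ as its parent. Every $x\in X_n$ has a child, and its descendants lie within $\frac43 4^{-n}$ of $x$. If $y\in X_m$, $m>n$ and $|y-x|<4^{-n}/6$, then the ancestor of $y$ in $X_{n+1}$ is at distance less than $4^{-n}/2$ from $x$. So $y$ is a descendant of $x$.

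Let $\beta(u,v)$ and $\lambda(u,v)$ be the logarithms of the largest and smallest number of descendants in $X_{\lfloor v\rfloor}$ of a point of $X_{\lfloor u\rfloor}$. A volume estimate gives the upper bound on $\beta$. The rest of \eqref{eq:b1} and \eqref{eq:b2} follows by sorting descendants according to their ancestors in $X_{\lfloor v\rfloor}$. The two facts about the location of descendants give $\beta=\nu^++O(1)$ and
\begin{equation*}
\nu^-(u+2,v)-O(1)\le\lambda(u,v)\le\nu^-(u-2,v)+O(1).
\end{equation*}
If $g_\Phi$ is Lipschitz and $u$ is moved by $O(1)$, admissibility is restored by increasing $v$ by $O(1)$. The latter changes $\nu^-$ and $\lambda$ by $O(1)$. So the formula for $\ld_\Phi E$ follows from \eqref{eq:nu}.

Finally, suppose $u$ is bounded and $v\to\infty$. Let $u'\to\infty$ so slowly that $u'=o(v)$ and $[u',v]$ is admissible. By \eqref{eq:b2}, $\beta(u,v)\le\beta(u',v)+o(v)$ and $\lambda(u,v)\ge\lambda(u',v)$. This proves the last statement.
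\end{proof}

A \textbf{central Cantor set} $C\subseteq[0,1]$ is given by lengths $s_0=1$, $s_{n+1}<s_n/2$. Each interval of step $n$ has length $s_n$ and is replaced by its two end subintervals of length $s_{n+1}$. The product $C^d$ is a homogeneous Moran set in the sense of \cite{BR,BRT,Ru}. As in those papers, it is convenient to encode $C$ by a function.

By a \textbf{profile} we mean an increasing $d$-Lipschitz function $f$. For $I=[u,v]$ we write $f(I)=f(v)-f(u)$, and we call $f(I)/|I|$ the mean slope.

\begin{lemma}\label{lem:cantor}
For each profile $f$ on $[0,\infty)$ there is a central Cantor set $C_f$ such that, for $x\in C_f^d$ and $0\le u\le v$,
\begin{equation*}
\log N_{4^{-v}}(B(x,4^{-u})\cap C_f^d)=f([u,v])+O(\log(2+v-u)).
\end{equation*}
The implied constant depends only on $d$.
\end{lemma}

\begin{proof}
Define $\tilde f$ by $\tilde f(0)=0$ and $\tilde f'(u)=(uf'(u)+d/2)/(1+u)$. Then $\tilde f(I)=f(I)+O(\log(1+|I|))$. Both $\tilde f(u)$ and $du-\tilde f(u)$ increase strictly to infinity. Put $s_n=4^{-t_n}$, where $\tilde f(t_n)=dn/2$. Then $s_{n+1}<s_n/2$ and $2^ns_n\to0$.

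Suppose $s_{m+1}<R\le s_m$ and $s_{n+1}<r\le s_n$, with $r\le R$. The ball $B(x,R)$ meets $O(1)$ cubes of step $m$ and contains a cube of step $m+O(1)$. A ball of radius $r$ meets $O(1)$ cubes of step $n$, and $O(1)$ such balls cover a cube of step $n+1$. Hence $N_r(B(x,R)\cap C_f^d)$ is comparable to $2^{d(n-m)}$, whose logarithm is $\tilde f([u,v])+O(1)$.
\end{proof}

\subsection{Relationships between dimensions}

The next result collects the constraints that will turn out to be the only ones.

\begin{proposition}\label{prop:nec}
Put $U(\Phi)=\ud_\Phi E$ and $L(\Phi)=\ld_\Phi E$.

(i) Let $\Phi,\Psi\in\cD$ and $t\ge1$. If every sufficiently long $\Phi$-admissible interval $I$ lies in a $\Psi$-admissible interval of length at most $t|I|$, then $U(\Phi)\le tU(\Psi)$.

(ii) $U$ has thresholds on $\cD$ and on $\cR$, and $d-L$ has thresholds on $\cR$.

(iii) Suppose $g_\Phi$ is Lipschitz and $\Phi(x)$ decreases to $\delta\ge0$ as $x\to0$. For $0<t<1$ put $t^*=(1-t)/(1+t\delta)$. Then
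\begin{equation}\label{eq:three}
\begin{aligned}
tU(t\Phi)+(1-t)L(t^*\Phi)&\le U(\Phi),\\
tL(t\Phi)+(1-t)U(t^*\Phi)&\ge L(\Phi),\\
(1-t)U(t^*\Phi)&\le U(\Phi).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
(i) This follows from Lemma \ref{lem:tree}, because $\beta(I)\le\beta(J)$ when $I\subseteq J$.

(ii) Let $\cK$ be $\cD$ or $\cR$, and let $s>\inf_\cK U$. Let $\mathcal G$ be the set of depths of those members of $\cK$ for which $\beta(I)\le s|I|$ on \emph{all} admissible intervals. If $\Phi\in\cK$ and $U(\Phi)<s$, then $\max(g_\Phi,M)\in\mathcal G$ for large $M$. The pointwise infimum of $\mathcal G$ is therefore the depth of some $\Theta\in\cK$ with $\Theta\preceq\Phi$ for all such $\Phi$.

If $[u,v]$ is $\Theta$-admissible, then $[u,v+1]$ is admissible for a member of $\mathcal G$. Hence $\beta(u,v)\le s(v-u+1)$, and $U(\Theta)\le s$. For $d-L$, argue in the same way with the condition $\lambda(I)\ge(d-s)|I|$, using $\lambda(u,v)\ge\lambda(u,v+1)-d-K$.

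(iii) Let $[u,v]$ run through a $t\Phi$-sequence. Put $\ell=v-u$ and $\varphi=g(u)/u$, so that $\varphi\ge\delta$ and $\varphi\to\delta$. Define $w$ by
\begin{equation*}
w-v=\frac{1-t}{t}\cdot\frac{1+t\varphi}{1+t\delta}\,\ell .
\end{equation*}
Since $\ell/v\ge t\varphi/(1+t\varphi)$ and $\varphi v\ge g(v)$, the interval $[v,w]$ is $t^*\Phi$-admissible. Also $w-u\ge\ell/t\ge g(u)$ and $\ell/(w-u)\to t$. The first two inequalities follow from
\begin{equation*}
\beta(u,w)\ge\beta(u,v)+\lambda(v,w),\qquad\lambda(u,w)\le\lambda(u,v)+\beta(v,w),
\end{equation*}
applied to sequences that attain $U(t\Phi)$ and $L(t\Phi)$ respectively.

If $\delta=0$, the third inequality follows from the first. If $\delta>0$, let $[v,w]$ run through a $t^*\Phi$-sequence. Put $\ell=w-v$ and $u=\max(1,w-\ell/(1-t))$. From $\ell\ge t^*\delta v$ we get $w=O(\ell)$, and also $w-u\ge\delta u$ when $u>1$. As $g(u)\le\delta u+o(w)$, the interval $[u,w]$ becomes $\Phi$-admissible after being lengthened by $o(\ell)$. Now use $\beta(u,w)\ge\beta(v,w)$.
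\end{proof}

Thresholds give a short proof of a lower counterpart to the interpolation theorem of \cite{BRT}.

\begin{corollary}\label{cor:interp}
If $\dim_L E\le s<\dim_{qL}E$, then $\ld_\Theta E=s$ for some $\Theta\in\cR_0$.
\end{corollary}

\begin{proof}
Let $\Theta\in\cR$ be a threshold for $d-L$ at $d-s$, so $L(\Theta)\ge s$. If $L(\Theta)>s$, then \eqref{eq:three} gives $L(t\Theta)>s$ for some $t<1$, whence $\Theta\preceq t\Theta$. This forces $g_\Theta$ to be bounded, so $L(\Theta)=\dim_L E\le s$, a contradiction. Thus $L(\Theta)=s<\dim_{qL}E$, which also shows that $\Theta\to0$.
\end{proof}

\section{Attainable $\Phi$-dimensions}

\subsection{Two characterizations}

\begin{theorem}\label{thm:upper}
Let $U:\cD\to[0,d]$. There is a non-empty bounded set $E\subseteq\R^d$ with $\ud_\Phi E=U(\Phi)$ for all $\Phi\in\cD$ if and only if the following hold.

(i) $U(\Phi)\le tU(\Psi)$ whenever $t\ge1$ and every sufficiently long $\Phi$-admissible interval $I$ lies in a $\Psi$-admissible interval of length at most $t|I|$.

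(ii) $U$ has thresholds.

\noindent The set can be chosen compact.
\end{theorem}

\begin{theorem}\label{thm:joint}
Let $L,U:\cR\to[0,d]$. There is a non-empty bounded set $E\subseteq\R^d$ with $\ld_\Phi E=L(\Phi)$ and $\ud_\Phi E=U(\Phi)$ for all $\Phi\in\cR$ if and only if the following hold.

(i) $L(\Theta)\le L(\Phi)\le U(\Phi)\le U(\Theta)$ whenever $\Theta\preceq\Phi$.

(ii) The inequalities \eqref{eq:three} hold for all $\Phi\in\cR$ and $0<t<1$.

(iii) $U$ and $d-L$ have thresholds.

\noindent The set can be chosen compact.
\end{theorem}

\begin{remark}
For the constants $\Phi=1/\theta-1$, the third inequality in \eqref{eq:three} says that $(1-\theta)U$ decreases with $\theta$. This is the condition found in \cite{Ru}.

The threshold condition cannot be omitted. Put $U(\Phi)=0$ if $g_\Phi(u)\ge u^\eps$ for some $\eps>0$ and all large $u$, and $U(\Phi)=1$ otherwise. If $U(\Psi)=0$, then for some $\eps>0$ every $\Psi$-admissible interval containing a large number $u$ has length at least $(u/2)^\eps$. So Theorem \ref{thm:upper}(i) holds. However, there is no threshold at $s=1/2$.
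\end{remark}

Necessity in both theorems follows from \eqref{eq:nu} and Proposition \ref{prop:nec}. For sufficiency, we use thresholds to turn $L$ and $U$ into functions of intervals, and then build a set with the corresponding covering numbers. We begin with the second step.

\subsection{Sets with prescribed covering numbers}

Our set has homogeneous pieces at each scale, following the approach taken in \cite{OR} for $\nu^+$. Here the pieces must respect upper and lower bounds together, although these bounds are only asymptotically compatible. In this subsection, $o(\ell)$ denotes an error bounded by a locally bounded function of $\ell$ alone, whose ratio to $\ell$ tends to $0$ as $\ell\to\infty$.

\begin{proposition}\label{prop:real}
Let $\sL,\sU$ be functions of intervals such that
\begin{equation*}
0\le\sL(I)\le\sL(J)\le\sU(J)\le\sU(I)\le d\quad\text{whenever }I\subseteq J.
\end{equation*}
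Put $a(I)=|I|\sL(I)$ and $b(I)=|I|\sU(I)$, with $a(u,u)=b(u,u)=0$. Suppose that for $1\le u\le v\le w$,
\begin{align}
b(u,v)+a(v,w)&\le b(u,w)+o(w-u),\label{eq:r1}\\
a(u,v)+b(v,w)&\ge a(u,w)-o(w-u),\label{eq:r2}\\
b(v,w)&\le b(u,w)+o(w-u).\label{eq:r3}
\end{align}
Then there is a compact set $E\subseteq\R^d$ with $\ud_\Phi E=\limsup_\Phi\sU$ for all $\Phi\in\cD$, and $\ld_\Phi E=\liminf_\Phi\sL$ for all $\Phi\in\cR$.
\end{proposition}

\begin{proof}
Monotonicity of $\sU$ makes $b$ subadditive: $b(u,w)\le b(u,v)+b(v,w)$.

\smallskip
\textbf{Construction of the profiles:}

For each integer $n\ge1$ we will find profiles $f_n^+$ and $f_n^-$ on $[n,\infty)$ such that, uniformly in $n$,
\begin{gather}
a(I)-o(|I|)\le f_n^\pm(I)\le b(I)+o(|I|)\quad\text{for }I\subseteq[n,\infty),\label{eq:p1}\\
f_n^+([n,v])\ge b(n,v)-o(v-n),\qquad f_n^-([n,v])\le a(n,v)+o(v-n).\label{eq:p2}
\end{gather}
It is enough to construct $f_n^+$ using only \eqref{eq:r1}. Indeed, replacing $(\sL,\sU)$ by $(d-\sU,d-\sL)$ exchanges \eqref{eq:r1} and \eqref{eq:r2}, and subtracting the resulting profile from $dv$ gives $f_n^-$.

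Choose a decreasing function $\eta:(0,\infty)\to(0,d]$, tending to $0$, such that the error in \eqref{eq:r1} is at most $\eta(W)W$ whenever $w-u\le W$. Put $\eps=\min(1,10\sqrt\eta)$.

A \emph{chain} is a finite sequence of steps between points of $[n,\infty)$. A step across $I$ has \emph{plain cost} $b(I)$ if it goes to the right, and $-a(I)$ if it goes to the left. Its \emph{cost} is, respectively,
\begin{equation*}
(1-\eps(|I|))\,b(I)+\eps(|I|)\,d|I|\qquad\text{or}\qquad-(1-\eps(|I|))\,a(I).
\end{equation*}
Costs are added along a chain. Let $f_n^+(v)$ be the infimum of the costs of chains from $n$ to $v$.

Consider a non-empty chain from $n$ to $v=n+V$. Let $n+W$ be its largest point and let $F$ be the total length of its steps to the right, so $V\le W\le F$. Write $\eta=\eta(W)$, $\eps=\eps(W)$ and $p(x)=b(n,x)$. We claim that its plain cost $P$ satisfies
\begin{equation}\label{eq:plain}
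P\ge p(v)-5d\sqrt\eta\,F.
\end{equation}

First note that a chain from $x$ to $y$ which stays in an interval $J$ has plain cost at least $c(y-x)$, for every $c\in[\sL(J),\sU(J)]$. This holds for each single step, by monotonicity of $\sL$ and $\sU$.

Put $y_0=n$. Cut our chain at the last visit to its maximum $y_1$, then at the last visit to the minimum $y_2$ of what remains, and so on alternately. From $y_{i-1}$ onwards the chain stays between $y_{i-1}$ and $y_i$, so the lengths $|y_i-y_{i-1}|$ decrease. If $y_i>y_{i-1}$, the $i$th part has plain cost at least
\begin{equation*}
b(y_{i-1},y_i)\ge p(y_i)-p(y_{i-1}).
\end{equation*}
If $y_i<y_{i-1}$, then by \eqref{eq:r1} it has plain cost at least
\begin{equation*}
-a(y_i,y_{i-1})\ge p(y_i)-p(y_{i-1})-\eta W.
\end{equation*}

Let $h=\sqrt\eta\,W$, and suppose exactly $k$ parts have $|y_i-y_{i-1}|\ge h$. The chain has total length at most $2F$, so $k\le2F/h$. After $y_k$ it stays in an interval of length less than $h$. This remainder has plain cost at least $-dh$. Also $p(y_k)\ge p(v)-dh-\eta W$, by subadditivity or by \eqref{eq:r1}. Altogether,
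\begin{equation*}
P\ge p(v)-(k+1)\eta W-2dh\ge p(v)-(2\sqrt\eta+\eta+2d\sqrt\eta)F,
\end{equation*}
which gives \eqref{eq:plain}.

Every step has length at most $W$, and costs increase with $\eps$. So the cost of the chain is at least
\begin{equation*}
(1-\eps)P+\eps dF\ge p(v)+\eps d(F-V)-5d(1-\eps)\sqrt\eta\,F.
\end{equation*}
If $F\ge2V$, this is at least $p(v)$ by the choice of $\eps$. If $F<2V$, it is at least $p(v)-10d\sqrt{\eta(V)}\,V$. Thus $f_n^+$ is finite, $f_n^+(n)=0$, and \eqref{eq:p2} holds. Appending one step to a chain shows that
\begin{equation*}
(1-\eps(|I|))\,a(I)\le f_n^+(I)\le(1-\eps(|I|))\,b(I)+\eps(|I|)\,d|I|.
\end{equation*}
Hence $f_n^+$ is a profile satisfying \eqref{eq:p1}.

\smallskip
\textbf{Construction of the set $E$:}

Let $C_n^\pm$ be the Cantor set that Lemma \ref{lem:cantor} associates with $f_n^\pm(n+\cdot)$. With $e_1$ the first coordinate vector, put
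\begin{equation*}
E_n^\pm=4^{-n}\bigl(e_1+(C_n^\pm)^d\bigr),\qquad E^\pm=\{0\}\cup\bigcup_{n\ge1}E_n^\pm,\qquad E=E^+\cup(E^-+e_1).
\end{equation*}
The set $E$ is compact. Its two halves are at distance at least $1/2$, so we may treat them separately. The piece $E_n^\pm$ lies in $B(0,2\sqrt d\,4^{-n})$ and is at distance at least $4^{-n}/2$ from the rest of $E^\pm$.

\smallskip
\textbf{Verification of the $\Phi$-dimensions:}

Let $I=[u,v]$ and $x\in E^\pm$, and cover $B(x,4^{-u})\cap E^\pm$ by balls of radius $4^{-v}$. If $x\in E_n^\pm$ with $n<u-1$, the ball meets no other piece. By \eqref{eq:p1}, $4^{b(I)+o(|I|)}$ balls suffice.

Otherwise the ball only meets pieces with $n\ge u-1$. Those with $n>v$, together with $0$, need $O(1)$ balls in total. There are at most $|I|+2$ others. Each needs at most $4^{b(n,v)+o(|I|)}$ balls, and $b(n,v)\le b(I)+o(|I|)$ by \eqref{eq:r3} or by subadditivity. So $\nu^+(I)\le b(I)+o(|I|)$.

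Taking $x\in E_n^+$ with $n=\lfloor u\rfloor$, and using \eqref{eq:p2} and \eqref{eq:r3}, gives the opposite bound. Hence $\nu^+(I)=b(I)+o(|I|)$, and \eqref{eq:nu} gives the upper dimensions.

For the lower dimensions, fix an integer $\kappa$ with $4^\kappa\ge4\sqrt d$ and put $m=\lceil u\rceil+\kappa$. We may assume $v>m$. If $x\in E_n^\pm$ with $n\le m$, then $B(x,4^{-u})$ contains $B(x,4^{-m})\cap E_n^\pm$. For all other $x$ it contains $E_m^\pm$. Thus
\begin{equation*}
\nu^-(u,v)\ge a(m,v)-o(|I|).
\end{equation*}
On the other hand, with $n=\lceil u\rceil$, a ball of radius $4^{-n-1}$ centred in $E_n^-$ meets no other piece. So
\begin{equation*}
\nu^-(n+1,v)\le a(n,v)+o(|I|)\le a(u,v)+o(|I|).
\end{equation*}
Regular functions have Lipschitz depth. As in the proof of Lemma \ref{lem:tree}, bounded shifts of the left endpoint then do not matter, and $\ld_\Phi E=\liminf_\Phi\sL$.
\end{proof}

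\subsection{From thresholds to covering numbers}

Let $\cK$ be $\cD$ or $\cR$. We say that $J$ \textbf{dominates} $I$ if $J$ is admissible for every $\Phi\in\cK$ for which $I$ is admissible. This is the case if $J\supseteq I$. For $\cK=\cR$, the interval $[u',u'+\ell']$ dominates $[u,u+\ell]$ whenever $\ell'\ge\ell$ and $\ell'/u'\ge\ell/u$.

\begin{lemma}\label{lem:density}
Suppose $D:\cK\to[0,d]$ has thresholds, and $D(\Phi)\le D(\Theta)$ whenever $\Theta\preceq\Phi$. Then there is a function $\sD$ of intervals, with values in $[\inf D,d]$, such that $\sD(J)\le\sD(I)$ whenever $J$ dominates $I$, and
\begin{equation*}
D(\Phi)=\limsup\nolimits_\Phi\sD\quad\text{for all }\Phi\in\cK.
\end{equation*}
The limit does not change if the requirement $u\to\infty$ is dropped.
\end{lemma}

\begin{proof}
List the rationals greater than $\inf D$ as $s_1,s_2,\dots$, and let $\Theta_n$ be a threshold at $s_n$. If $s_n<s_m$, then $D(\Theta_n)<s_m$, so $\Theta_m\preceq\Theta_n$. A threshold remains one if its depth $g$ is replaced by $\max(g,M)$. We can therefore arrange inductively that \emph{every} $\Theta_n$-admissible interval is $\Theta_m$-admissible whenever $m<n$ and $s_m>s_n$. Define
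\begin{equation*}
\sD(I)=\inf\bigl(\{d\}\cup\{s_n: I\text{ is }\Theta_n\text{-admissible}\}\bigr).
\end{equation*}
This has the stated range and monotonicity. Intervals with $u$ bounded and $v\to\infty$ eventually contain any given term of a $\Phi$-sequence, which proves the last statement.

If $D(\Phi)<s_n$, then $\Theta_n\preceq\Phi$ and $\limsup_\Phi\sD\le s_n$. So $\limsup_\Phi\sD\le D(\Phi)$.

Suppose that $\limsup_\Phi\sD<s_m<D(\Phi)$ for some $m$. Every sufficiently long $\Phi$-admissible interval $I$ is then $\Theta_n$-admissible for some $n$ with $s_n<s_m$. If $n>m$, then $I$ is $\Theta_m$-admissible by our arrangement. For the finitely many $n<m$, the same is true once $I$ is long enough, since $\Theta_m\preceq\Theta_n$. Hence $\Theta_m\preceq\Phi$ and $D(\Phi)\le s_m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Assume (i) and (ii). By (i) with $t=1$, Lemma \ref{lem:density} applies to $U$ and gives a function $\sU$. Take $\sL=0$. By Proposition \ref{prop:real}, it suffices to show that $b(I)\le b(J)+o(|J|)$ for $I\subseteq J$.

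If this fails, there are $I_k\subseteq J_k$ with $|J_k|\to\infty$ and $\liminf(b(I_k)-b(J_k))/|J_k|>0$. In particular, $|J_k|/|I_k|$ is bounded. Removing an initial segment of length $\sqrt{|I_k|}$ from $I_k$ does not decrease $\sU(I_k)$. So we may assume that the left endpoints of the $I_k$ tend to infinity. Passing to a subsequence,
\begin{equation*}
|J_k|/|I_k|\to t,\qquad\sU(I_k)\to\alpha,\qquad\sU(J_k)\to\alpha',\qquad\alpha>t\alpha',
\end{equation*}
and the left endpoints of the $J_k$ either tend to infinity or are bounded.

Let $\eps>0$. There is $\Psi\in\cD$ with $U(\Psi)\le\alpha'+\eps$ for which all but finitely many $J_k$ are admissible. In the first case, take the function generated by $\{J_k\}$. In the second, take any $\Psi$ with $U(\Psi)\le\inf U+\eps$.

Discard finitely many terms so that all $J_k$ are $\Psi$-admissible and $|J_k|\le(t+\eps)|I_k|$. Let $\Phi$ be generated by the remaining $I_k$. A $\Phi$-admissible interval $I$ contains some $I_k$, and then $I\cup J_k$ is $\Psi$-admissible with length at most $(t+\eps)|I|$. By (i),
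\begin{equation*}
\alpha\le U(\Phi)\le(t+\eps)(\alpha'+\eps).
\end{equation*}
This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Assume (i)--(iii). Apply Lemma \ref{lem:density} to $U$ and $d-L$ to obtain $\sU$ and $d-\sL$. Since $\cR$ is closed under maxima, (i) gives
\begin{equation}\label{eq:sep}
\sL\le\sup L\le\inf U\le\sU .
\end{equation}
It remains to check \eqref{eq:r1}--\eqref{eq:r3}.

Consider intervals $I_k=[u_k,v_k]$, $J_k=[v_k,w_k]$ and $S_k=I_k\cup J_k$, with $\ell_k=|S_k|\to\infty$. Passing to a subsequence, assume that $|I_k|/\ell_k\to t\in[0,1]$ and $\ell_k/u_k\to\delta\in[0,\infty]$. Assume also that $\sU$ and $\sL$ converge along each of the three sequences, to limits denoted $\sU_I,\sL_I$ and so on. We must prove
\begin{equation}\label{eq:goal}
t\sU_I+(1-t)\sL_J\le\sU_S,\qquad t\sL_I+(1-t)\sU_J\ge\sL_S,\qquad(1-t)\sU_J\le\sU_S.
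\end{equation}

\smallskip
\noindent\textbf{Case $\delta=0$.}

Define $\Phi\in\cR_0$ by $g(x)=\min_k\ell_k\max(1,x/u_k)$. For $s>0$ put $S_k^s=[u_k,u_k+s\ell_k]$. These intervals form an $s\Phi$-sequence. An interval $[x,x+y]$ is $s\Phi$-admissible exactly when $y\ge s\ell_k$ and $y/x\ge s\ell_k/u_k$ for some $k$, and it then dominates $S_k^s$. Since $\ell_k/u_k\to0$, this $k$ can be taken as large as we wish once $y$ is large enough. Therefore
\begin{equation*}
U(s\Phi)=\limsup_k\sU(S_k^s),\qquad L(s\Phi)=\liminf_k\sL(S_k^s).
\end{equation*}
In particular, $U(\Phi)=\sU_S$ and $L(\Phi)=\sL_S$.

Let $0<s<t$. For large $k$, $I_k$ dominates $S_k^s$ and $S_k^{1-s}$ dominates $J_k$. Hence
\begin{equation*}
\sU_I\le U(s\Phi),\quad\sL_I\ge L(s\Phi),\quad\sL_J\le L((1-s)\Phi),\quad\sU_J\ge U((1-s)\Phi).
\end{equation*}
Substituting in \eqref{eq:three} and letting $s\uparrow t$ gives the first two inequalities of \eqref{eq:goal}. If $t=0$, they follow from \eqref{eq:sep}.

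Next let $0<s<1-t$. As $v_k/u_k\to1$, $J_k$ dominates $S_k^s$ for large $k$. So $s\sU_J\le sU(s\Phi)\le U(\Phi)$, which gives the third inequality.

\smallskip
\noindent\textbf{Case $\delta>0$.}

Identify $\kappa\in(0,\infty)$ with a constant function. Then $U(\kappa)$ and $L(\kappa)$ are monotone in $\kappa$. They are continuous, because \eqref{eq:three} gives $sU(s\kappa)\le U(\kappa)$ and $s(d-L(s\kappa))\le d-L(\kappa)$ for $0<s<1$. Extend them continuously to $\kappa=\infty$. Regular functions are bounded near $0$, so $U(\infty)=\inf U$ and $L(\infty)=\sup L$.

We claim that if $y\to\infty$ and $y/x\to\kappa\in(0,\infty]$, then
\begin{equation*}
\sU([x,x+y])\to U(\kappa),\qquad\sL([x,x+y])\to L(\kappa).
\end{equation*}
For $\kappa'<\kappa$ these intervals are eventually $\kappa'$-admissible, so the upper limit of $\sU$ is at most $U(\kappa')$. If $\kappa''>y/x$, then all long $\kappa''$-admissible intervals dominate $[x,x+y]$, so $\sU([x,x+y])\ge U(\kappa'')$. Continuity now proves the claim for $\sU$. The same argument applies to $d-\sL$.

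The value of $\kappa$ is $\delta$ for $S_k$, is $t\delta$ for $I_k$ if $t>0$, and is $(1-t)/(t+1/\delta)$ for $J_k$ if $t<1$. For $0<t<1$ and $\delta<\infty$, \eqref{eq:goal} is therefore exactly \eqref{eq:three} for the constant $\delta$. The remaining values of $t$ and $\delta$ follow by continuity, terms with coefficient zero being omitted.
\end{proof}

\section{$\Phi$-dimensions of Cantor sets}

\subsection{Cantor sets are universal}

The sets built above are far from homogeneous. We now show how much can be done with Cantor sets. Part (i) of the next theorem answers the question of \cite{BRT}.

\begin{theorem}\label{thm:univ}
Let $E\subseteq\R^d$ be non-empty and bounded.

(i) There is a central Cantor set $C$ such that $\dim_A^\Phi C^d=\dim_A^\Phi E$ for all $\Phi\in\cW$, and $\ud_\Phi C^d=\ud_\Phi E$ for all $\Phi\in\cR$.

(ii) There is a central Cantor set $C$ such that $\ud_\Phi C^d=\ud_\Phi E$ and $\ld_\Phi C^d=\ld_\Phi E$ for all $\Phi\in\cR_0$.
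\end{theorem}

The idea is that a regular function does not distinguish the positions $u$ and $(1+o(1))u$. So all the extreme behaviour of $E$ over short intervals near $u$ can be collected in one block. The blocks have density zero, which leaves us free to choose the profile elsewhere. Put $q^-=\dim_{qL}E$ and $q^+=\dim_{qA}E$.

\begin{lemma}\label{lem:insert}
Let $c:[0,\infty)\to[0,q^+]$ be measurable. There is a profile $f$ with $f([0,v])=\int_0^vc+o(v)$ such that
\begin{equation*}
\max(q^+,\dim C_f^d)=\max(q^+,\dim E),
\end{equation*}
where $\dim$ is $\ud_\Phi$ for any $\Phi\in\cR$, or $\dim_A^\Phi$ for any $\Phi\in\cW$. If $c\ge q^-$, then also $\min(q^-,\ld_\Phi C_f^d)=\min(q^-,\ld_\Phi E)$ for all $\Phi\in\cR$.
\end{lemma}

\begin{proof}
Take $\beta$ and $\lambda$ from Lemma \ref{lem:tree}. For integers $N\ge4$, choose increasing numbers $T_N\ge N^4$ such that
\begin{equation}\label{eq:quasi}
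q^--\frac1N\le\frac{\lambda(u,u+\ell)}{\ell}\le\frac{\beta(u,u+\ell)}{\ell}\le q^++\frac1N\quad\text{if }u\ge T_N,\ \ell\ge\frac{u}{2N^3}.
\end{equation}
Put $z_1=T_4$. Given $z_j$, let $N_j$ be the largest $N$ with $T_N\le z_j$, and put $z_{j+1}=(1+1/N_j)z_j$. Then $z_j\to\infty$ and $N_j\to\infty$.

\smallskip
\textbf{Construction of the Cantor set:}

Fix $j$. Write $z=z_j$, $N=N_j$, $H=z/N^2$ and $h=z/N^3$, and note that $h\ge N$. For $0\le i\le N$ put $Z_i=[z,z_{j+1}+iH]\subseteq[z,(1+2/N)z]$ and
\begin{equation*}
\sigma_i(y)=\sup_{u\in Z_i}\beta(u,u+y),\qquad\tau_i(y)=\inf_{u\in Z_i}\lambda(u,u+y).
\end{equation*}
Let $0\le x\le H$ and $i<N$. If $u\in Z_i$, then $u+x\in Z_{i+1}$. So by \eqref{eq:b2}, the increments of $\sigma_i$ and $\tau_i$ over $[x,x+y]$ lie in $[\tau_{i+1}(y),\sigma_{i+1}(y)]$.

We remove the shift in the index by averaging. Put
\begin{equation*}
\sigma=\frac1N\sum_{i=0}^{N-1}\sigma_i,\qquad\tau=\frac1N\sum_{i=0}^{N-1}\tau_i,\qquad e(y)=\frac{dy+K}{N}.
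\end{equation*}
The increments of $\sigma$ and $\tau$ over $[x,x+y]$ lie in $[0,dy+K]$, and also in $[\tau(y)-e(y),\sigma(y)+e(y)]$. In particular, for $x,y\in[0,H]$,
\begin{equation*}
\tau(x+y)-e(x)\le\sigma(x)+\tau(y)\le\sigma(x+y)+e(y).
\end{equation*}

Define $p_0(x)=\sigma(x)$ and $p_0(-x)=-\tau(x)$ for $0\le x\le H$. We have shown that for every interval $I\subseteq[-H,H]$ of length $\ell$, the increment $p_0(I)$ lies in $[0,d\ell+2K]$ and in $[\tau(\ell)-e(\ell),\sigma(\ell)+e(\ell)]$. Hence
\begin{equation*}
p(y)=\inf_{-H\le x\le y}\bigl(p_0(x)+d(y-x)\bigr)
\end{equation*}
is a profile on $[-H,H]$ within $2K$ of $p_0$. Since $\sigma_0\le\sigma\le\sigma_N$ and $\tau_N\le\tau\le\tau_0$, it satisfies
\begin{gather}
\tau_N(\ell)-O(1+\ell/N)\le p(I)\le\sigma_N(\ell)+O(1+\ell/N),\label{eq:blk1}\\
p([0,\ell])\ge\sigma_0(\ell)-O(1),\quad p([-\ell,0])\le\tau_0(\ell)+O(1)\quad\text{for }\ell\le H.\label{eq:blk2}
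\end{gather}

The $j$th block is $B_j=[z,z+2H]\subseteq[z_j,z_{j+1}]$, with midpoint $m=z+H$. With $\chi(x)=1-|x|/H$, put
\begin{equation*}
f'(m+x)=\chi(x)p'(x)+(1-\chi(x))c(m+x)\quad\text{for }|x|\le H.
\end{equation*}
Off the blocks put $f'=c$. Then $f$ is a profile. Since $B_j$ occupies the fraction $2/N_j$ of $[z_j,z_{j+1}]$, we have $f([0,v])=\int_0^vc+o(v)$.

\smallskip
\textbf{Verification of the $\Phi$-dimensions:}

Let $I\subseteq B_j$ have length $\ell\le2h$. Then $\chi$ varies by at most $2/N$ on $I-m$. So the mean slope of $f$ on $I$ is within $O(1/N)$ of a convex combination of the mean slope of $p$ on $I-m$ and the mean of $c$ on $I$. By \eqref{eq:blk1},
\begin{equation}\label{eq:short}
f(I)/\ell\le\max(q^+,\sigma_N(\ell)/\ell)+O(1/N+1/\ell).
\end{equation}

When $h\le\ell\le2h$, the right side is $q^++O(1/N)$ by \eqref{eq:quasi}. By subdivision, the bound $q^++O(1/N)$ holds for all subintervals of $B_j$ of length at least $h$. It also holds for shorter subintervals that contain an endpoint of $B_j$, since $\chi\le1/N$ there. Off the blocks, $f'\le q^+$. It follows that an interval $[u,v]$ not contained in a block has mean slope at most $q^++o(1)$ as $u\to\infty$.

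Combining this with \eqref{eq:short}, we obtain the following. Whenever $u\to\infty$ and $\ell\to\infty$, there are $u'$ with $u'/u\to1$ and
\begin{equation}\label{eq:cmp1}
\frac{f([u,u+\ell])}{\ell}\le\max\Bigl(q^+,\frac{\beta(u',u'+\ell)}{\ell}\Bigr)+o(1).
\end{equation}
Conversely, if $u\in[z_j,z_{j+1}]$ and $u'$ is the midpoint of $B_j$, then
\begin{equation}\label{eq:cmp2}
\frac{\beta(u,u+\ell)}{\ell}\le\max\Bigl(q^+,\frac{f([u',u'+\ell])}{\ell}\Bigr)+o(1).
\end{equation}
For $\ell\ge h$ this is \eqref{eq:quasi}. For $\ell<h$ it follows from \eqref{eq:blk2}, because $\chi\ge1-1/N$ on $[-h,h]$.

If $\Phi$ is regular and $u'/u\to1$, then $g(u')=(1+o(1))g(u)$. So if $\ell\ge g(u)$, or $\ell=g(u)$, the same relation holds at $u'$ after changing $\ell$ by $o(\ell)$. This changes $\beta$, $\lambda$ and $f$ by $o(\ell)$. The first assertion now follows from \eqref{eq:cmp1}, \eqref{eq:cmp2} and Lemmas \ref{lem:tree} and \ref{lem:cantor}.

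Suppose $c\ge q^-$. The other halves of \eqref{eq:quasi}, \eqref{eq:blk1} and \eqref{eq:blk2} give \eqref{eq:cmp1} and \eqref{eq:cmp2} with the inequalities reversed, and with $\min,q^-,\lambda$ in place of $\max,q^+,\beta$. For \eqref{eq:cmp2} and $\ell<h$ one takes $u'=m-\ell$. The second assertion follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
(i) We choose $c$ to reproduce the Assouad spectrum of $E$, by the method of \cite{Ru}. For $0<\theta\le1$ put
\begin{equation*}
\gamma(\theta)=\limsup_{v\to\infty}\beta(\theta v,v)/v.
\end{equation*}
For $\theta<1$ this equals $(1-\theta)\dim_A^\Phi E$ with $\Phi=1/\theta-1$, so $\gamma(\theta)\le(1-\theta)q^+$. By \eqref{eq:b1} and \eqref{eq:b2}, $\gamma$ is decreasing and $\gamma(\theta\theta')\le\gamma(\theta)+\theta\gamma(\theta')$. Hence for $0<x\le y\le V$,
\begin{equation}\label{eq:gamma}
0\le V\gamma(x/V)-V\gamma(y/V)\le y\gamma(x/y)\le q^+(y-x).
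\end{equation}

Let $V_k=(k!)^2$. On $[V_k/k,V_k]$ let $c$ be the derivative of $x\mapsto-V_k\gamma(x/V_k)$, and put $c=0$ elsewhere. By \eqref{eq:gamma}, $0\le c\le q^+$. For fixed $\theta$ and large $v$, the interval $[\theta v,v]$ meets at most one $[V_k/k,V_k]$, say in $[x,y]$. Then
\begin{equation*}
\int_{\theta v}^vc\le y\gamma(x/y)\le v\gamma(\theta),
\end{equation*}
with equality if $v=V_k$ and $k\ge1/\theta$.

Let $C=C_f$ be given by Lemma \ref{lem:insert}. Since $f([0,v])=\int_0^vc+o(v)$, we get $\dim_A^\Phi C^d=\dim_A^\Phi E$ for all constants $\Phi>0$. By (F1) and (F3), both equalities in (i) hold for all regular $\Phi$ with positive limit. In particular, $\dim_{qA}C^d=q^+$. For $\Phi\to0$, all the dimensions in (i) are at least $q^+$, by monotonicity and (F2). So Lemma \ref{lem:insert} gives the remaining equalities.

(ii) On $[k!,(k+1)!)$ let $c=q^+$ for even $k$ and $c=q^-$ for odd $k$, and let $c=q^-$ on $[0,1)$. Take $C=C_f$ from Lemma \ref{lem:insert}. The intervals $[k!,2\cdot k!]$ eventually form a $\Phi$-sequence for every $\Phi\in\cR_0$. Their mean slopes accumulate at both $q^+$ and $q^-$. So $\ud_\Phi C^d\ge q^+$ and $\ld_\Phi C^d\le q^-$. The same bounds hold for $E$, and the lemma completes the proof.
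\end{proof}

\begin{corollary}
A pair $L,U:\cR_0\to[0,d]$ gives the lower and upper $\Phi$-dimensions of $C^d$, for some central Cantor set $C$, if and only if conditions (i) and (iii) of Theorem \ref{thm:joint} hold on $\cR_0$ and
\begin{equation*}
L(\Phi)\le tL(t\Phi)+(1-t)U((1-t)\Phi)\le U(\Phi)\quad\text{for }\Phi\in\cR_0,\ 0<t<1.
\end{equation*}
\end{corollary}

\begin{proof}
The displayed condition is equivalent to \eqref{eq:three} with $\delta=0$. If $\Theta\in\cR$ and $\Theta\preceq\Phi\in\cR_0$, then $\Theta\in\cR_0$. So the conditions are necessary. Conversely, extend the pair by the constant values $\sup L$ and $\inf U$ on $\cR\setminus\cR_0$. The extension satisfies the conditions of Theorem \ref{thm:joint}, with the same thresholds. Apply that theorem and then Theorem \ref{thm:univ}(ii).
\end{proof}

\subsection{Continuum of $\Phi$-dimensions}

We return to the setting of \cite[Theorem 3.9]{GHM}, keeping its hypotheses on the functions $\Phi_p$. These functions need not be regular. For such families no threshold condition is needed.

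\begin{theorem}\label{thm:chain}
For $p\in(0,1)$, let $\Phi_p\in\cD$ decrease to $0$ as $x\to0$, with $|\log x|\Phi_p(x)\to\infty$. Suppose $\Phi_p/\Phi_q\to\infty$ at $0$ whenever $p>q$. For $L,U:(0,1)\times(0,\infty)\to[0,d]$, the following are equivalent.

(i) Some non-empty bounded $E\subseteq\R^d$ has $\ld_{t\Phi_p}E=L(p,t)$ and $\ud_{t\Phi_p}E=U(p,t)$ for all $p$ and $t$.

(ii) The same holds with $E=C^d$ for a central Cantor set $C$.

(iii) $L\le U$, $L$ is increasing and $U$ is decreasing in the lexicographic order, and for all $p\in(0,1)$ and $s,t>0$,
\begin{equation}\label{eq:window}
(s+t)L(p,s+t)\le sL(p,s)+tU(p,t)\le(s+t)U(p,s+t).
\end{equation}
\end{theorem}

\begin{remark}
If $L$ and $U$ do not depend on $t$, then \eqref{eq:window} is automatic. So any increasing $L$ and decreasing $U$ with $0\le L\le U\le1$ are the lower and upper $\Phi_p$-dimensions of one central Cantor set. For fixed $p$, the theorem describes the pairs $(\ld,\ud)$ attainable within the rate window $\{t\Phi_p\}_{t>0}$ of \cite{BRT}.
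\end{remark}

\begin{proof}
Clearly (ii) implies (i). Monotonicity of the dimensions and Proposition \ref{prop:nec}(iii) show that (i) implies (iii).

Assume (iii), and fix $c$ with $\sup L\le c\le\inf U$. Put $h_p(0)=0$ and, for $x>0$, $h_p(x)=xU(p,x)$ and $h_p(-x)=-xL(p,x)$. For every interval $I\subseteq\R$,
\begin{equation}\label{eq:hp}
L(p,|I|)\le h_p(I)/|I|\le U(p,|I|).
\end{equation}
If $0$ is interior to $I$, this is \eqref{eq:window}. Otherwise one bound comes from \eqref{eq:window} and the other from monotonicity. In particular, $h_p$ is a profile.

Let $P$ consist of the rationals in $(0,1)$ and the discontinuity points of $L(\cdot,1)$ and $U(\cdot,1)$. It is enough to obtain the correct dimensions for $p$ in this countable set, since monotonicity then forces the others. As in \cite{GHM,BRT}, we use a sparse sequence of blocks.

\smallskip
\textbf{Construction of the Cantor set:}

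Let $p_1,p_2,\dots$ list each element of $P$ infinitely often, and write $g_p$ for the depth of $\Phi_p$. Choose $z_k\ge4kz_{k-1}$ inductively so that $\ell_k=g_{p_k}(z_k)$ satisfies
\begin{equation*}
\ell_k\le1+\inf_{u\ge z_k}g_{p_k}(u),\qquad 2k\le\ell_k\le z_k/k^2.
\end{equation*}
There are arbitrarily large such $z_k$. Since $g_{p_k}(u)/u$ decreases, $g_{p_k}\ge\ell_k/2$ on $[z_k/2,\infty)$. So we may also require that
\begin{equation}\label{eq:far}
g_{p_i}(u)\ge k^2\ell_k\quad\text{whenever }u\ge z_k/2,\ i<k\text{ and }p_i>p_k.
\end{equation}

Let $B_k=[z_k,z_k+2k\ell_k]$, with midpoint $m_k$. Put $f'=c$ off these blocks, and
\begin{equation*}
f'(m_k+\ell_kx)=c+(1-|x|/k)\bigl(h_{p_k}'(x)-c\bigr)\quad\text{for }|x|\le k.
\end{equation*}
Let $C=C_f$.

\smallskip
\textbf{Verification of the $\Phi$-dimensions:}

Fix $p\in P$ and $t>0$. Along the $k$ with $p_k=p$, we have $g_p=(1+o(1))\ell_k$ on $B_k$. The mean slopes on $[m_k,m_k+t\ell_k]$ and $[m_k-t\ell_k,m_k]$ tend to $U(p,t)$ and $L(p,t)$. These intervals become $t\Phi_p$-admissible when lengthened by $o(\ell_k)$. So it remains to show that, along any $t\Phi_p$-sequence $I=[u,v]$, all limit points of the mean slope lie in $[L(p,t),U(p,t)]$.

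The blocks have density zero. So if $|I|/u$ is bounded below, the mean slope tends to $c$. We may therefore assume that $|I|=o(u)$ and that $I$ meets exactly one block $B_k$. Then $k\to\infty$ and $u/z_k\to1$. There are three cases.

If $p_k>p$, then $L(p,t)\le f'\le U(p,t)$ almost everywhere on $I$, by \eqref{eq:hp} and monotonicity.

If $p_k<p$, then $|B_k|=o(|I|)$ by \eqref{eq:far}, and the mean slope tends to $c$.

If $p_k=p$, then $|I|\ge(t-o(1))\ell_k$. Lengthen $I$ by $o(\ell_k)$ and cut it into pieces with lengths in $[t\ell_k,2t\ell_k]$. On each piece the factor $\max(0,1-|x|/k)$ varies by at most $2t/k$. So the mean slope there is within $o(1)$ of a convex combination of $c$ and the mean slope of $h_p$ on an interval of length at least $t$. By \eqref{eq:hp}, both lie in $[L(p,t),U(p,t)]$.
\end{proof}

\subsection{Irregular dimension functions}

We close with two examples that explain the regularity assumptions in Theorems \ref{thm:univ} and \ref{thm:joint}.

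\begin{example}\label{ex:notuniv}
No central Cantor set has the same upper $\Phi$-dimensions as $E=\{0\}\cup\{1/n:n\ge1\}$ for all $\Phi\in\cD$.
\end{example}

\begin{proof}
The gaps of $E$ near $x$ have length comparable to $x^2$, so $\nu^+(u,v)=\min(v-u,v/2)+O(1)$. Thus $\ud_\Phi E=1$ if $\Phi$ is generated by intervals of the form $[u,2u]$, while $\ud_\Phi E=2/3$ for the constant $\Phi=3$.

Suppose a central Cantor set $C$ has the same dimensions. The count in Lemma \ref{lem:cantor} shows that $\nu^+(I)=f(I)+O(1)$ for $C$, where $f$ is increasing and $1$-Lipschitz. The function generated by $\{[k,2k]\}$ yields $k_i\to\infty$ and intervals $J_i\supseteq[k_i,2k_i]$ whose mean slopes tend to $1$. The function generated by $\{[2k_i,4k_i]\}$ then yields, along a subsequence, intervals $J_i'\supseteq[2k_i,4k_i]$ with the same property. The mean slopes on $J_i\cup J_i'\supseteq[k_i,4k_i]$ also tend to $1$. Hence $\ud_\Phi C=1$ for $\Phi=3$, a contradiction.
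\end{proof}

The last example shows that the bi-Lipschitz invariance of the lower $\Phi$-dimension, mentioned in \cite{GHM}, needs some assumption on $\Phi$.

\begin{example}\label{ex:dilation}
There are $\Phi\in\cD$ and a compact set $E\subseteq\R$ with $\ld_\Phi E=1$ and $\ld_\Phi(4E)=0$.
\end{example}

\begin{proof}[Construction]
For $k\ge2$ put $R_k=4^{-k!}$ and $A_k=[R_k/2,R_k/2+R_k^2]$. Let $E=[-1,0]\cup\bigcup_kA_k$, and let $\Phi$ be generated by $\{[k!,2\cdot k!]\}$. A pair $(R,r)$ is admissible when $R\ge R_j$ and $r\le R_j^2$ for some $j$.

If $x\in[-1,0]$, or if $x\in A_k$ and $R\ge R_k$, then $B(x,R)\cap E$ contains an interval of length $R/4$. If $x\in A_k$ and $R<R_k$, then $j>k$, and $B(x,R)\cap E$ contains an interval of length
\begin{equation*}
\min(R,R_k^2)\ge R\,R_j^{2/j}\ge R\,(r/R)^{2/j}.
\end{equation*}
Since $j\to\infty$ as $R\to0$, we get $\ld_\Phi E=1$.

On the other hand, $B(2R_k,R_k)\cap4E=4A_k$ is covered by two balls of radius $R_k^2$. So $\ld_\Phi(4E)=0$.
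\end{proof}

\end{document}
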